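\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Mixed Bruhat operators and Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

In this note, we give a short proof of the theorem of Brenti, Fomin, and
Postnikov~\cite{BFP} that mixed Bruhat operators solve the Yang-Baxter
equations of a Weyl group~$W$. The original proof multiplies out matrices
of sizes $6$, $8$, and~$12$, and recommends a computer for type~$G_2$.
The present proof treats all types at once and never expands a product.
It uses only elementary properties of root systems and the fact that a
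rational function without poles is constant.

The note is organized as follows. Section~\ref{sec:ybe} fixes the notation
for roots and dihedral subgroups. Section~\ref{sec:mbo} states the theorem
and discusses earlier work.

The proof is given in Section~\ref{sec:proof}, after a look at the
symmetric group. We move the parameters along a curve and study the
difference of the two sides of the equation. Its residues vanish by a
mirror symmetry, so it is constant. Given $w\in W$, the curve can be
chosen so that all the operators fix~$w$ at infinity. Hence the difference
annihilates~$w$.

Section~\ref{sec:tilted} is a brief supplement. It removes the one further
case-by-case step from the combinatorial applications in~\cite{BFP}.

\section{Root systems and Yang-Baxter equations}
\label{sec:ybe}

Let $\Phi$ be a reduced crystallographic root system with a fixed choice
of positive roots. Let $W$ be its Weyl group, $\ell$ the length function,
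$T$ the set of reflections, and $L$ the root lattice. The \emph{height}
$\hgt:L\to\Z$ is the additive function equal to~$1$ on the simple roots.
We write $\tau_\alpha$ for the reflection in a root~$\alpha$, and recall
three standard facts (see \cite[9.2, 10.2]{Hum1} and \cite[5.7]{Hum2}):
\begin{itemize}
\item $\tau_\alpha\beta-\beta\in\Z\alpha$ for all roots $\alpha$
and~$\beta$;
\item every non-simple positive root is the sum of a positive root and a
simple root;
\item for $\alpha>0$, we have $\ell(\tau_\alpha w)>\ell(w)$ exactly when
$w^{-1}\alpha>0$.
\end{itemize}

A \emph{dihedral reflection subgroup} $W'\subseteq W$ is a subgroup
generated by two distinct reflections. If $W'$ has order~$2m$, then the
roots whose reflections lie in $W'$ are $2m$ vectors in a plane, spaced at
angles~$\pi/m$. Label them $\beta_j$, $j\in\Z/2m\Z$, in circular order, so
that the positive ones are $\beta_1,\dots,\beta_m$. Put
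$\tau_j=\tau_{\beta_j}$. Then
\begin{equation}
\label{eq:circle}
\beta_{m+j}=-\beta_j\,,\qquad
\tau_i\,\beta_j=-\beta_{2i-j}=\beta_{m+2i-j}\,.
\end{equation}
The \emph{canonical generators} of $W'$ are $a=\tau_1$ and $b=\tau_m$, and
the list $\tau_1,\dots,\tau_m$ reads $a,aba,\dots,bab,b$.

\begin{definition}
Operators $R_\tau$, $\tau\in T$, satisfy the \emph{Yang-Baxter equations}
for~$W$ if
\begin{equation}
\label{eq:ybe}
R_{\tau_1}R_{\tau_2}\cdots R_{\tau_m}
=R_{\tau_m}\cdots R_{\tau_2}R_{\tau_1}
\end{equation}
for every dihedral reflection subgroup, whether maximal or not.
\end{definition}

These equations are due to Cherednik~\cite{Ch}; the formulation above is
that of~\cite{BFP}.

\section{Mixed Bruhat operators}
\label{sec:mbo}

Let $k$ be a field of characteristic~$0$. We regard each element of $W$
also as an operator on~$k[W]$, acting by left multiplication. A $k$-valued
function $E$ on the positive roots is \emph{multiplicative} if
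$E(\alpha+\beta)=E(\alpha)E(\beta)$ whenever all three arguments are
positive roots. Zero values are allowed.

\begin{theorem}[{\cite[Theorem~3.3]{BFP}}]
\label{th:main}
Let $E_1$ and $E_2$ be multiplicative functions that differ at every
positive root. For $\tau=\tau_\alpha$ with $\alpha>0$, put
\[
p_\tau=\frac{\kappa_\tau E_1(\alpha)}{E_1(\alpha)-E_2(\alpha)}\,,\qquad
q_\tau=\frac{\kappa_\tau E_2(\alpha)}{E_1(\alpha)-E_2(\alpha)}\,,
\]
where $\kappa_\tau\in k$ depends only on the length of~$\alpha$. Define
the mixed Bruhat operators on $k[W]$ by
\[
M_\tau(w)=
\begin{cases}
p_\tau\,\tau w & \text{if $\ell(\tau w)>\ell(w)$;}\\
q_\tau\,\tau w & \text{if $\ell(\tau w)<\ell(w)$.}
\end{cases}
\]
Then, for every~$\varepsilon$, the operators
$R_\tau=1+\varepsilon M_\tau$ satisfy~\eqref{eq:ybe}.
\end{theorem}

This theorem underlies the shellability of the tilted Bruhat
orders~\cite{BFP}. It has also been applied to the $K$-theory of flag
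varieties~\cite{LP} and to the double Bruhat graph~\cite{Sch}.

\begin{remark}
For a simple reflection~$s$, the operator $H_s=sR_s-\varepsilon p_s$ is
the standard generator of the Hecke algebra with quadratic relation
$H_s^2=1-\varepsilon\kappa_sH_s$, acting in the regular representation. In
this way Theorem~\ref{th:main} becomes a form of the Yang-Baxter relations
with spectral parameters in a Hecke algebra; see~\cite{Ch,LLT,NN}.
Nakasuji and Naruse~\cite[Proposition~1]{NN} obtain those relations by
direct calculation, and note that an argument of S.~Kato suggests a
uniform proof. The relations can also be deduced from the braid relations
for the intertwiners of an affine Hecke algebra (see
Lusztig~\cite[Section~5]{Lu}). That route first requires the Hecke
algebra, its affine extension, and the Bernstein basis. None of this is
used below, not even the braid relations for the~$H_s$.
\end{remark}

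\section{Motivation and proof}
\label{sec:proof}

Cancelling residues and applying Liouville's theorem is a classical way to
prove identities between $R$-matrices; see~\cite{MZ} for a recent example
in type~$A$. Properties \eqref{eq:inv} and \eqref{eq:unit} below are the
usual invariance and unitarity conditions of that subject
(cf.~\cite{Ch}). What we add is a treatment of the residues that works for
all~$m$, and a choice of curve that makes the remaining constant vanish
without calculation.

\subsection{Operators attached to arbitrary roots}
Put $c_\alpha=\varepsilon\kappa_{\tau_\alpha}$. For a root $\alpha$ of
either sign and a scalar $u\neq1$, define
\begin{equation}
\label{eq:Ru}
R_\alpha(u)\,w=
\begin{cases}
w+\dfrac{c_\alpha}{1-u}\,\tau_\alpha w
  & \text{if $w^{-1}\alpha>0$;}\\[3mm]
w+\dfrac{c_\alpha u}{1-u}\,\tau_\alpha w
  & \text{if $w^{-1}\alpha<0$.}
\end{cases}
\end{equation}
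For $\alpha>0$ and $u=E_2(\alpha)/E_1(\alpha)$, this is the operator
$R_{\tau_\alpha}$ of Theorem~\ref{th:main}.

For $v\in W$ we have $(vw)^{-1}v\alpha=w^{-1}\alpha$,
$\tau_{v\alpha}v=v\tau_\alpha$, and $c_{v\alpha}=c_\alpha$. Therefore
\begin{equation}
\label{eq:inv}
v\,R_\alpha(u)=R_{v\alpha}(u)\,v\,.
\end{equation}
Now let $u\neq0,1$, and write $R_\alpha(u)=1+X$. By~\eqref{eq:Ru}, we have
$R_{-\alpha}(u^{-1})=1-X$ and $X^2=c_\alpha^2u/(1-u)^2$. Hence
\begin{equation}
\label{eq:unit}
R_\alpha(u)\,R_{-\alpha}(u^{-1})=R_{-\alpha}(u^{-1})\,R_\alpha(u)
\quad\text{is a scalar.}
\end{equation}
Finally, since $u/(1-u)=1/(1-u)-1$, we have
\begin{equation}
\label{eq:pole}
R_\alpha(u)=\frac{c_\alpha}{1-u}\,\tau_\alpha
+(\text{an operator independent of~$u$})\,.
\end{equation}

\subsection{Example: the symmetric group}
This subsection is for motivation only. Let $W=S_3$, and write
$R_{ij}=R_{e_i-e_j}(x_i/x_j)$. The difference
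\[
R_{12}R_{13}R_{23}-R_{23}R_{13}R_{12}
\]
could have a pole where $x_i=x_j$. By~\eqref{eq:pole}, its residue there
is found, up to a scalar, by replacing $R_{ij}$ with the
transposition~$(ij)$. At $x_1=x_2$, formula~\eqref{eq:inv} gives
$(12)R_{13}R_{23}=R_{23}R_{13}(12)$, so the residue vanishes. The same
happens at $x_2=x_3$. At $x_1=x_3$, it gives
\[
R_{12}\,(13)\,R_{23}=R_{12}R_{21}\,(13)\,,\qquad
R_{23}\,(13)\,R_{12}=(13)\,R_{21}R_{12}\,,
\]
and these agree by~\eqref{eq:unit}. The same two moves suffice in general.

\subsection{Proof of Theorem~\ref{th:main}}
Fix a dihedral reflection subgroup, with roots labelled as in
Section~\ref{sec:ybe}.

\begin{lemma}
\label{lem:mirror}
Let $z:L\to k^\times$ be a group homomorphism such that $z(\beta_i)=1$ for
exactly one $i\in\{1,\dots,m\}$. Put $R_j=R_{\beta_j}(z(\beta_j))$ for
$j\not\equiv i\pmod m$. Then
\begin{equation}
\label{eq:mirror}
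R_1\cdots R_{i-1}\,\tau_i\,R_{i+1}\cdots R_m
=R_m\cdots R_{i+1}\,\tau_i\,R_{i-1}\cdots R_1\,.
\end{equation}
\end{lemma}

\begin{proof}
Reversing the list $\beta_1,\dots,\beta_m$ if necessary, we may assume
that $2i-1\leq m$. Since $\tau_i\beta_j-\beta_j\in\Z\beta_i$, we have
$z(\tau_i\beta_j)=z(\beta_j)$. Thus \eqref{eq:inv} and~\eqref{eq:circle}
give
\begin{equation}
\label{eq:flip}
\tau_i\,R_j=R_{m+2i-j}\,\tau_i\,.
\end{equation}
In particular, for $d=1,\dots,i-1$,
\[
R_{i-d}\,\tau_i\,R_{i+d}=R_{i-d}R_{m+i-d}\,\tau_i\,,\qquad
R_{i+d}\,\tau_i\,R_{i-d}=\tau_i\,R_{m+i-d}R_{i-d}\,.
\]
As $\beta_{m+i-d}=-\beta_{i-d}$, these are the same scalar multiple
of~$\tau_i$, by~\eqref{eq:unit}. So we can remove $i-1$ pairs of factors
from each side of~\eqref{eq:mirror}, working outward from~$\tau_i$. Up to
a common scalar factor, the two sides become
\[
\tau_i\,R_{2i}\cdots R_m\qquad\text{and}\qquad R_m\cdots R_{2i}\,\tau_i
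\]
(both are just $\tau_i$ if $2i-1=m$). These are equal by~\eqref{eq:flip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The values of a multiplicative function are monomials in its values at the
simple roots. Once denominators are cleared, \eqref{eq:ybe} therefore
asserts the vanishing of certain polynomials over~$\Z$. Their variables
are $\varepsilon$, one value of $\kappa$ for each root length, and the
values of $E_1$ and $E_2$ at the simple roots. So we may assume that
$k=\C$ and that these numbers are algebraically independent
over~$\mathbb{Q}$. Then $E_2/E_1$ extends to an \emph{injective}
homomorphism $z:L\to\C^\times$.

Fix $w\in W$, and put $h(\beta)=\hgt(w^{-1}\beta)$ for $\beta\in L$. Note
that $h$ vanishes on no root. For $t\in\C^\times$, define the homomorphism
$z_t:L\to\C^\times$ by $z_t(\beta)=t^{h(\beta)}z(\beta)$, and consider
the operator-valued rational functions
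\[
R_j(t)=R_{\beta_j}(z_t(\beta_j))\,,\qquad
D(t)=R_1(t)\cdots R_m(t)-R_m(t)\cdots R_1(t)\,.
\]
We have to show that $D(1)\,w=0$.

We claim that $D$ has no poles in~$\C^\times$. By~\eqref{eq:pole}, a pole
can occur only at a point $t_0$ where $z_{t_0}(\beta_i)=1$ for some
$i\in\{1,\dots,m\}$. This $i$ is unique. Indeed, if also
$z_{t_0}(\beta_j)=1$, then $\gamma=h(\beta_j)\beta_i-h(\beta_i)\beta_j$
satisfies $h(\gamma)=0$, so that $z(\gamma)=z_{t_0}(\gamma)=1$. This
forces $\gamma=0$, and hence $j=i$. Moreover, $t_0$ is a simple zero of
$1-t^{h(\beta_i)}z(\beta_i)$. Thus $R_i(t)$ has at most a simple pole
at~$t_0$, with residue a multiple of~$\tau_i$, and the other factors are
regular there. By Lemma~\ref{lem:mirror} applied to~$z_{t_0}$, the residue
of $D$ at $t_0$ is zero. This proves the claim.

As $t\to0$ or $t\to\infty$, each $z_t(\beta_j)$ tends to $0$ or~$\infty$,
so each $R_j(t)$ has a finite limit by~\eqref{eq:pole}. Therefore $D$ has
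no poles on the Riemann sphere, and is constant.

Now let $t\to\infty$. If $w^{-1}\beta_j>0$, then $z_t(\beta_j)\to\infty$;
if $w^{-1}\beta_j<0$, then $z_t(\beta_j)\to0$. In both cases \eqref{eq:Ru}
gives $R_j(\infty)\,w=w$. Consequently
\[
D(1)\,w=D(\infty)\,w=w-w=0\,.\qedhere
\]
\end{proof}

\section{A remark on tilted Bruhat orders}
\label{sec:tilted}

The shellability theorem \cite[Theorem~6.6]{BFP} is deduced from
Theorem~\ref{th:main} by an argument that is uniform except at one point.
The proof of \cite[Lemma~6.7]{BFP} ends by checking two inequalities
between edge labels separately in types $A_2$, $B_2$, and~$G_2$. A
reflection ordering lists the reflections of a dihedral subgroup as
$\tau_1,\dots,\tau_m$ or in reverse. So that check can be replaced by the
following elementary observation, for which we claim no novelty.

\begin{lemma}
Let $i,j,i',j'\in\{1,\dots,m\}$ satisfy $i>j$, $i'<j'$, and
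$\tau_j\tau_i=\tau_{j'}\tau_{i'}$. Then $i'<i$ and $j<j'$.
\end{lemma}

\begin{proof}
The product $\tau_j\tau_i$ is the rotation through $2\pi(j-i)/m$. Hence
$m$ divides $(i-j)+(j'-i')$, which lies strictly between $0$ and~$2m$.
Thus $(i-i')+(j'-j)=m$. Both summands are less than~$m$, so both are
positive.
\end{proof}

\end{document}
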